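\documentclass[reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\epsilon}
\newcommand{\db}{\bar{\partial}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Rigidity of pairs of quasiregular mappings]{Rigidity of pairs of quasiregular mappings by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S(A)=\sqrt{A^TA}$. Lorent proved that if $u,v$ are quasiregular on the unit disc, $\det(Du)^{-p}$ is integrable and $\int|S(Du)-S(Dv)|^2=\ep$, then on the half-radius disc $Dv$ differs in $L^1$ from a fixed rotation of $Du$ by at most a constant times a small power of $\ep$. We give a short proof. One quasiconformal change of variables reduces the problem to two holomorphic functions of nearly equal modulus, and by the maximum principle it is enough to compare these on one circle. The argument also gives the estimate in $L^2$ with the optimal power $\ep^{1/2}$, and it does not require $v$ to be quasiregular.
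\end{abstract}

\maketitle

A mapping of a connected domain whose gradient is everywhere a rotation is a rigid motion. The optimal quantitative form of this fact was found in \cite{FJM}.

\begin{theorem}[Friesecke, James and M\"uller, 2002]\label{TF}
Let $U\subset\R^n$, $n\ge2$, be a bounded connected Lipschitz domain. For each $v\in W^{1,2}(U;\R^n)$ there is $R\in SO(n)$ with
\[
\|Dv-R\|_{L^2(U)}\le C(U)\,\|\dist(Dv,SO(n))\|_{L^2(U)}.
\]
\end{theorem}

Theorem \ref{TF} compares $v$ with the identity. One can instead compare $v$ with a second orientation preserving mapping $u$, and ask whether $Dv$ is close to a fixed rotation of $Du$ whenever $S(Dv)$ is close to $S(Du)$, where $S(A)=\sqrt{A^TA}$. In general it is not. Ciarlet and Mardare \cite{CM} obtained such an estimate, with a constant depending on $u$, when $u$ is $C^1$ with everywhere positive Jacobian. The case $S(Du)=S(Dv)$ is treated in \cite{L1} for mappings of integrable dilatation. For planar mappings that may branch, Lorent \cite{L2} proved the following. We write $B_r(y)$ for the open disc of radius $r$ about $y$, and $B_r=B_r(0)$.

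\begin{theorem}[Lorent]\label{TL}
Let $p\in(0,1)$ and let $u,v\in W^{1,2}(B_1;\R^2)$ be $Q$-quasiregular, with
\begin{equation}\label{hyp}
\int_{B_1}\det(Du)^{-p}\,dz\le C_p,\qquad \int_{B_1}|Du|^2\,dz\le\pi .
\end{equation}
If $\int_{B_1}|S(Du)-S(Dv)|^2\,dz=\ep\le1$, then for some $R\in SO(2)$
\begin{equation}\label{lor}
\int_{B_{1/2}}|Dv-R\,Du|\,dz\le c\,C_p^{\frac1p}\,\ep^{\frac{p^3}{10^8Q^5\log(10C_pQ)}} .
\end{equation}
\end{theorem}

Inequality \eqref{lor} is that of the arXiv version of \cite{L2}, which assumes $\int|Du|^2\le1$. The journal version assumes \eqref{hyp} and has the bound $cC_p^{2/p}\ep^{p^2/(MQ^5\log(10C_pQ))}$ for some constant $M$. We prove both, with $c=14$ and $M=2000$. An upper bound on $\ep$ is left implicit in \cite{L2}, and it cannot be omitted; see Section \ref{examples}.

Theorem \ref{TL} follows in a few lines from the next estimate, which has the same form as Theorem \ref{TF} and appears to be new.

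\begin{theorem}\label{TM}
Let $p\in(0,1)$ and let $u\in W^{1,2}(B_1;\R^2)$ be a $Q$-quasiregular mapping satisfying \eqref{hyp}. For every $v\in W^{1,2}(B_1;\R^2)$ there is $R\in SO(2)$ with
\[
\|Dv-R\,Du\|_{L^2(B_{1/2})}\le K\,\|\dist(Dv,SO(2)Du)\|_{L^2(B_1)},\qquad
K=\Big(\frac{2^QC_p}{p}\Big)^{1000Q/p}.
\]
\end{theorem}

The proof uses elementary complex analysis and the textbook facts stated in Section \ref{prelim}. It uses neither Theorem \ref{TF} nor any result of \cite{L2}.

\section{Proof Sketch}

\subsection{The argument}
Choose a quasiconformal homeomorphism $h$ of $B_1$ such that $u\circ h$ is holomorphic, with derivative $f$. In the same coordinate $v\circ h$ has small $\db$ derivative, so its $\partial$ derivative is close to a holomorphic function $g$, and $|g|$ is close to $|f|$. Next choose a thin annulus near $\partial B_1$ on which $f$ has no zeros. There $g/f$ is holomorphic with modulus close to $1$, so by the Schwarz--Pick lemma it is close to a constant $\zeta$ on the middle circle. By the maximum principle $g-\zeta f$ is small everywhere inside that circle. The bound on $\det(Du)^{-p}$ is needed only to estimate from below the width of the annulus and the size of $|f|$ on it.

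\subsection{Relation to earlier work}
Three ideas come from \cite{L2}: using the Stoilow decomposition, forming the quotient of two holomorphic derivatives, and bounding $\int_E\det(Du)$ from below by H\"older's inequality. In \cite{L2} the mappings $u$ and $v$ are decomposed separately, so two solutions of Beltrami equations must be compared. A version of Theorem \ref{TF} is then applied on a very small disc, and the estimate is carried outwards by Taylor expansion and along a chain of discs. These steps disappear when one uses a single coordinate and carries the estimate inwards.

Replacing $\partial(v\circ h)$ by $g$ is a complex form of the harmonic replacement in \cite{FJM}. For other uses of the conformal part of the gradient in planar rigidity see \cite{LM,CS}. Recovering a holomorphic function from its modulus is a phase retrieval problem. In that setting the device of enclosing the zeros by a region where $|f|$ is bounded below appears in the work of Alaifari, Daubechies, Grohs and Yin \cite{ADGY}. They measure $|g|-|f|$ in a Sobolev norm; for estimates without this loss of a derivative see \cite{APTW}. Lemma \ref{annulus} below is a simple variant of the classical minimum modulus argument.

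\section{Preliminaries}\label{prelim}

\subsection{Matrices}
We write $|A|$ for the Euclidean norm of a matrix and $\|A\|$ for its operator norm. We identify $\R^2$ with $\C$, and $\zeta\in\C$ with the matrix of $z\mapsto\zeta z$, so that $SO(2)=\{|\zeta|=1\}$. For a mapping $V$ we have $|DV|^2=2|\partial V|^2+2|\db V|^2$.

If $H\ne0$ and $\|H\|^2\le Q\det H$, the squares of both singular values of $H$ lie between $Q^{-1}\det H$ and $Q\det H$. Hence
\begin{equation}\label{matrix}
Q^{-1}|A|^2\det H\le|AH|^2\le Q|A|^2\det H\qquad\text{for every matrix }A.
\end{equation}

\subsection{Quasiconformal mappings}
A mapping $u\in W^{1,2}_{loc}$ is \emph{$Q$-quasiregular} if $\|Du\|^2\le Q\det(Du)$ a.e., and \emph{$Q$-quasiconformal} if it is also a homeomorphism. We use four standard facts.

\begin{itemize}
\item[(F1)] \emph{Stoilow decomposition} (\cite[Section 5.5]{AIM}, combined with the Riemann mapping theorem). If $u$ is nonconstant and $Q$-quasiregular on $B_1$, there is a $Q$-quasiconformal mapping $h$ of $B_1$ onto itself with $h(0)=0$ such that $u\circ h$ is holomorphic.
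\item[(F2)] \emph{Change of variables} \cite[Chapter 3]{AIM}. If $h$ is $Q$-quasiconformal, so is $h^{-1}$. Both preserve null sets, $\det(Dh)>0$ a.e., and $\int_{h(E)}\psi=\int_E(\psi\circ h)\det(Dh)$ for measurable $E$ and $\psi\ge0$. If $v\in W^{1,2}_{loc}$, then $v\circ h\in W^{1,2}_{loc}$ and $D(v\circ h)=(Dv\circ h)Dh$ a.e.
\item[(F3)] \emph{Mori's theorem} \cite{Mo}. A $Q$-quasiconformal mapping $h$ of $B_1$ onto itself with $h(0)=0$ extends to a homeomorphism of $\overline{B_1}$, and $|h(z)-h(y)|\le16|z-y|^{1/Q}$ for $z,y\in\overline{B_1}$.
\item[(F4)] \emph{The Beurling transform} \cite[Chapter 4]{AIM}. The Fourier multiplier $\mathcal B$ with symbol $\bar\xi/\xi$ is an isometry of $L^2(\C)$, and $\db(\mathcal B\omega)=\partial\omega$ as distributions.
\end{itemize}

\section{Lemmas for Theorem \ref{TM}}

Let $u,v$ be as in Theorem \ref{TM}. By \eqref{hyp}, $u$ is nonconstant. Take $h$ from (F1) and set
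\[
f=(u\circ h)',\qquad \delta=\|\dist(Dv,SO(2)Du)\|_{L^2(B_1)}.
\]

\begin{lemma}\label{reduce}
There is a holomorphic function $g$ on $B_1$ such that
\begin{equation}\label{moduli}
\big\||g|-|f|\big\|_{L^2(B_1)}\le\sqrt Q\,\delta
\end{equation}
and, for all $\zeta\in\C$ and $0<r<1$,
\begin{equation}\label{back}
\|Dv-\zeta Du\|_{L^2(h(B_r))}\le\sqrt{2Q}\,\|g-\zeta f\|_{L^2(B_r)}+2Q\delta .
\end{equation}
\end{lemma}

\begin{proof}
Let $V=v\circ h$. By the chain rule, at almost every point we have for all $\zeta\in\C$
\begin{equation}\label{chain}
2|\partial V-\zeta f|^2+2|\db V|^2=\big|\big((Dv-\zeta Du)\circ h\big)Dh\big|^2 .
\end{equation}
Take the pointwise minimum over $|\zeta|=1$, apply the upper bound in \eqref{matrix} and integrate. This gives
\[
2a^2+2b^2\le Q\delta^2,\qquad\text{where }a=\big\||\partial V|-|f|\big\|_{L^2(B_1)},\quad b=\|\db V\|_{L^2(B_1)}.
\]
Extend $\db V$ by zero outside $B_1$ and put $g=\partial V-\mathcal B(\db V)$ on $B_1$. By (F4), $\db g=\db\partial V-\partial\db V=0$ in $B_1$, so $g$ is holomorphic by Weyl's lemma. Also $\|g-\partial V\|_{L^2(B_1)}\le b$. Thus the left side of \eqref{moduli} is at most $a+b\le\sqrt Q\,\delta$.

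For constant $\zeta$, integrating \eqref{chain} over $B_r$ and applying the lower bound in \eqref{matrix} gives
\[
\|Dv-\zeta Du\|_{L^2(h(B_r))}\le\sqrt{2Q}\big(\|\partial V-\zeta f\|_{L^2(B_r)}+b\big)\le\sqrt{2Q}\big(\|g-\zeta f\|_{L^2(B_r)}+2b\big).
\]
Since $b\le\sqrt{Q/2}\,\delta$, this proves \eqref{back}.
\end{proof}

The other two lemmas concern holomorphic functions only.

\begin{lemma}\label{annulus}
Let $0<\tau\le\frac16$, $N\ge1$ and $s=\tau^3/(72N)$. Suppose $f$ is holomorphic on $B_1$, $\int_{B_1}|f|^2\le\pi$, and
\begin{equation}\label{lower}
\sup_{B_t(y)}|f|\ge(\tau t)^N\qquad\text{whenever }B_t(y)\subset B_1 .
\end{equation}
Then there is $r\in(1-3\tau,1-2\tau)$ such that $s^{18N}\le\tau|f|\le1$ on $B_s(y)$ for every $y\in\partial B_r$.
\end{lemma}

\begin{proof}
By the mean value inequality, $\tau|f|\le1$ on $B_{1-\tau}$. So $F(z)=\tau f((1-\tau)z)$ satisfies $|F|\le1$ on $B_1$. Let $n$ be the number of distinct zeros of $f$ in $B_{1-2\tau}$. They give zeros $a_1,\dots,a_n$ of $F$ with $|a_j|\le1-\tau$. Dividing $F$ by the corresponding Blaschke factors, we find for $|z|\le\frac12$
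\[
|F(z)|^2\le\prod_{j=1}^n\Big|\frac{z-a_j}{1-\bar a_jz}\Big|^2
=\prod_{j=1}^n\Big(1-\frac{(1-|a_j|^2)(1-|z|^2)}{|1-\bar a_jz|^2}\Big)\le e^{-n\tau/3}.
\]
On the other hand, \eqref{lower} for the disc $B_\tau$ gives $\sup_{B_{1/2}}|F|\ge\tau^{3N}$. Therefore
\[
n\le18N\tau^{-1}\log(1/\tau)\le18N\tau^{-2}-1 .
\]
So $(1-3\tau,1-2\tau)$ contains an open interval of length $\tau/(n+1)\ge4s$ that contains the modulus of no zero of $f$. Let $r$ be its midpoint.

For $|y|=r$ the function $U=-\log(\tau|f|)$ is harmonic and nonnegative on $B_{2s}(y)$. Harnack's inequality gives $\sup_{B_s(y)}U\le9\inf_{B_s(y)}U$. Using \eqref{lower} and $\tau^2\ge s$, we conclude that
\[
\inf_{B_s(y)}\tau|f|\ge\Big(\sup_{B_s(y)}\tau|f|\Big)^9\ge\big(\tau(\tau s)^N\big)^9\ge s^{18N}.\qedhere
\]
\end{proof}

\begin{lemma}\label{pick}
If $q$ is holomorphic on $B_s(y)$, then $|q'(y)|\le36s^{-2}\big\||q|-1\big\|_{L^2(B_s(y))}$.
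\end{lemma}

\begin{proof}
By scaling we may take $B_s(y)=B_3$, and we may assume that $\eta=\||q|-1\|_{L^2(B_3)}$ is finite. The mean of $|q|$ over any unit disc in $B_3$ lies in $[1-\eta,1+\eta]$. In particular $|q|\le m:=1+\eta$ on $B_2$. For $z\in B_1$, the Schwarz--Pick lemma for $q/m$ on $B_1(z)$ gives
\[
|q'(z)|\le\frac{m^2-|q(z)|^2}{m}\le2\big(m-|q(z)|\big).
\]
Averaging over $z\in B_1$ we get $|q'(0)|\le2\big(m-(1-\eta)\big)=4\eta$.
\end{proof}

\section{Proof of Theorems \ref{TL} and \ref{TM}}

\subsection{Proof of Theorem \ref{TM}}
By H\"older's inequality and \eqref{hyp}, every measurable $E\subset B_1$ satisfies
\begin{equation}\label{holder}
|E|^{1+p}\le C_p\Big(\int_E\det(Du)\Big)^p .
\end{equation}
Taking $E=B_1$ shows $C_p\ge\pi$. Put
\[
\tau=\frac1{32^QC_p},\qquad N=\frac{2Q}{p}.
\]

\emph{Step 1. We have $B_{1/2}\subset h(B_{1-3\tau})$, and $f$ satisfies the hypotheses of Lemma \ref{annulus}.}

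If $1-3\tau\le|z|<1$, then (F3) with $y=z/|z|$ gives $1-|h(z)|\le16(3\tau)^{1/Q}<\frac12$. This proves the inclusion. By (F2), $\int_E|f|^2=\int_{h(E)}\det(Du)$, so $\int_{B_1}|f|^2\le\pi$.

Now let $B_t(y)\subset B_1$ and $\rho=(t/16)^Q$. By (F3) for $h^{-1}$, the curve $h(\partial B_t(y))$ has distance at least $\rho$ from $h(y)$. So $h(B_t(y))$ contains a disc of radius $\rho$, and by \eqref{holder}
\[
\pi\sup_{B_t(y)}|f|^2\ge\int_{h(B_t(y))}\det(Du)\ge C_p^{-\frac1p}(\pi\rho^2)^{1+\frac1p}\ge\pi C_p^{-\frac1p}\Big(\frac t{16}\Big)^{2N}\ge\pi(\tau t)^{2N}.
\]
This is \eqref{lower}. Let $s,r$ be given by Lemma \ref{annulus}, and $g$ by Lemma \ref{reduce}.

\medskip
\emph{Step 2. There is $\zeta\in\C$ such that $|g-\zeta f|\le s^{-21N}\sqrt Q\,\delta$ on $B_r$.}

Let $q=g/f$. For $y\in\partial B_r$, the function $q$ is holomorphic on $B_s(y)$ and satisfies $\big||q|-1\big|\le\tau s^{-18N}\big||g|-|f|\big|$ there. So Lemma \ref{pick} and \eqref{moduli} give
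\[
|q'|\le36\,\tau s^{-18N-2}\sqrt Q\,\delta\qquad\text{on }\partial B_r .
\]
Set $\zeta=q(r)$ and integrate $q'$ along arcs of $\partial B_r$ of length at most $\pi$. Since $\tau|f|\le1$ and $36\pi\le1/s$, we obtain
\[
|g-\zeta f|=|f|\,|q-\zeta|\le36\pi s^{-18N-2}\sqrt Q\,\delta\le s^{-21N}\sqrt Q\,\delta\qquad\text{on }\partial B_r .
\]
By the maximum principle, $g-\zeta f$ obeys the same bound on $B_r$.

\medskip
\emph{Step 3. Conclusion.}

Since $B_{1/2}\subset h(B_r)$, Step 2 and \eqref{back} give
\[
\|Dv-\zeta Du\|_{L^2(B_{1/2})}\le\big(\sqrt{2\pi}\,s^{-21N}+2\big)Q\delta\le5Qs^{-21N}\delta .
\]
Write $\zeta=|\zeta|R$ with $R\in SO(2)$. Since $\big||Dv|-|Du|\big|\le\dist(Dv,SO(2)Du)$, we have pointwise
\[
|\zeta Du-R\,Du|=\big||\zeta Du|-|Du|\big|\le|\zeta Du-Dv|+\dist(Dv,SO(2)Du).
\]
Hence $\|Dv-R\,Du\|_{L^2(B_{1/2})}\le11Qs^{-21N}\delta$. Finally let $X=2^QC_p/p$. Then $11Q\le X^4$ and $1/s=144Q\,2^{15Q}C_p^3/p\le X^{23}$, so $11Qs^{-21N}\le X^{4+966Q/p}\le K$. \qed

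\subsection{Proof of Theorem \ref{TL}}
Both Jacobians are nonnegative, so at almost every point $Du=R_uS(Du)$ and $Dv=R_vS(Dv)$ with $R_u,R_v\in SO(2)$. Then $|Dv-R_vR_u^{-1}Du|=|S(Dv)-S(Du)|$, and so $\delta\le\sqrt\ep$. Take $R$ from Theorem \ref{TM} and let $I=\|Dv-R\,Du\|_{L^2(B_{1/2})}$. We have the two bounds
\[
I\le K\sqrt\ep,\qquad I\le2\|Du\|_{L^2(B_1)}+\delta\le2\sqrt\pi+1<5 .
\]
Let
\[
\theta=\frac{p^2}{2000\,Q^2\log(10C_p)}\in\Big(0,\frac12\Big).
\]
Since $\log(2^QC_p/p)\le\frac Qp\log(2eC_p)\le\frac Qp\log(10C_p)$, we have $K^{2\theta}\le e$. As $|B_{1/2}|<1$,
\[
\int_{B_{1/2}}|Dv-R\,Du|\,dz\le I\le5^{1-2\theta}\big(K\sqrt\ep\big)^{2\theta}\le14\,\ep^{\theta}.
\]
Now $C_p\ge1$, $\ep\le1$, and $\theta$ is at least as large as the exponent in \eqref{lor}. So \eqref{lor} holds with $c=14$. For the same reason the bound in the journal version of \cite{L2} holds with $c=14$ and $M=2000$. \qed

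\section{Examples}\label{examples}

\emph{Example 1.} Let $u(z)=z/\sqrt{2\pi}$ and $v=(1+t)u$ with $t>0$. Then $\int_{B_1}|Du|^2=1$ and $\delta=\sqrt\ep=t$, while $|Dv-R\,Du|\ge t/\sqrt\pi$ everywhere for each $R\in SO(2)$. Letting $t\to0$ shows that the first power of $\delta$ in Theorem \ref{TM} is optimal. Letting $t\to\infty$ shows that \eqref{lor} is false without an upper bound on $\ep$. Theorem \ref{TM} needs no such bound.

\medskip
\emph{Example 2.} In \cite{L2} the pairs $u=z^{k+1}/(k+1)$, $v=z^{k+2}/(k+2)$ are used to exhibit a loss in the exponent as $k\to\infty$. This does not conflict with Theorem \ref{TM}, because $\det(Du)^{-p}=|z|^{-2kp}$ is integrable only when $k<1/p$.

\end{document}
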